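\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf Global uniqueness and stability in stationary inverse transport
from isotropic sources and scalar flux in thin layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse problem for the stationary radiative transfer equation when
neither the sources nor the detectors have any angular resolution. Each of them
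occupies an arbitrarily thin layer around the medium. In every dimension $n\ge2$
we prove that such data determine the attenuation, whatever the scattering kernel
is. They also determine the scattering coefficient if the phase function is known,
and both the scattering coefficient and the anisotropy factor if scattering is
linearly anisotropic. The coefficients are bounded and measurable, of arbitrary
size. For $n\ge3$ and a known phase function we prove logarithmic stability, and
Lipschitz stability for piecewise polynomial coefficients.
\end{abstract}

\section{Introduction}

This paper is concerned with the recovery of the attenuation $\sigma$ and of the
scattering kernel $k$ in the stationary transport equation
\begin{equation}\label{rte}
\theta\cdot\nabla_xu+\sigma(x)u=\int_S k(x,\theta',\theta)u(x,\theta')\,d\theta'+f(x),
\qquad (x,\theta)\in\R^n\times S,
\end{equation}
where $S$ is the unit sphere and the coefficients vanish outside a bounded domain
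$\Omega$. The source $f$ lies outside $\Omega$ and does not depend on $\theta$.
Only the scalar flux $\int_Su\,d\theta$ is recorded, again outside $\Omega$.

The problem with full angular resolution is classical. Choulli and Stefanov
\cite{CS} proved that the albedo operator determines $\sigma$ and, for $n\ge3$,
also $k$. Small kernels in the plane were treated by Stefanov and Uhlmann
\cite{SU}, and stability estimates can be found in Bal and Jollivet \cite{BJ1}.
These results rely on the fact that unscattered, once scattered and multiply
scattered particles produce singularities of different strength in the data.

In optical tomography, however, angular resolution is seldom available; see the
survey \cite{B1}. Langmore \cite{L} showed that collimated sources and averaged
detectors still determine $\sigma$, and also the spatial factor of $k$ under a
smallness condition. With averaging at both ends, singularities can be restored by
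time resolution \cite{BJ2} or by a high modulation frequency \cite{BM}. In the
steady state they are lost. For this case Bal, Langmore and Monard \cite{BLM},
using sources and detectors on the boundary, obtained an approximate
reconstruction of the low frequencies of the scattering coefficient. They assume
that $\sigma$ and the phase function are known and that the coefficients are
small. Instability estimates are due to Zhao and Zhong \cite{ZZ}, to Dematt\`e,
Felisi, R\"uland and Vel\'azquez \cite{DFRV} and to Bal \cite{B2}. To our
knowledge, the literature leaves open whether steady data, averaged at both ends,
can determine absorption and scattering together in an arbitrary medium. In the
diffusion approximation they cannot, by a theorem of Arridge and Lionheart
\cite{AL}. Moreover, that approximation involves the scattering coefficient
$\mu_s$ and the anisotropy factor $\gamma$ only through $(1-\gamma)\mu_s$.

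We give a positive answer for \eqref{rte} when the sources and the detectors range
over two open layers enclosing $\Omega$. The layers may be disjoint, far from the
medium and as thin as we please. For linearly anisotropic scattering, the
absorption, $\mu_s$ and $\gamma$ are all determined. We stress that the positive
thickness of the layers is used in the proof. We do not settle the version of the
problem in \cite{BLM}, where the data are confined to one hypersurface.

The overall scheme is that of the method of singular solutions of Isakov \cite{I}
and Alessandrini \cite{A}: a function of two poles is continued from the
measurement region in one pole at a time, and is then examined where the poles
meet. The passage from a logarithmic to a Lipschitz estimate is the bootstrap of
Alessandrini and Vessella \cite{AV}; see \cite{AdHGS} for its use with piecewise
linear potentials. Three points are specific to transport.

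\begin{enumerate}[I)]
\item \underline{Continuation without an equation.} Outside $\Omega$ the scalar
flux solves no elliptic equation and need not be analytic. Thus the antilocality
used in the fractional Calder\'on problem \cite{GSU}, or for the normal operator
of the X-ray transform \cite{IM}, does not apply. We use instead that certain
integrals of the flux over convex surfaces depend analytically on the surface.
An expansion at infinity then produces virtual sources and detectors inside
$\Omega$.

\item \underline{Separation of the collision orders.} When a virtual source and a
virtual detector concentrate at the same point, the ballistic, single and multiple
scattering terms have different sizes. The first gives $\sigma$, by a monotonicity
argument. The second gives the scattering coefficient.

\item \underline{Anisotropy.} Oscillating virtual sources select the directions
orthogonal to a given vector $\nu\in S$. The anisotropic part of the kernel then
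appears multiplied by the squared length of a gradient field on $S$, and a critical
point isolates the isotropic part. For measurable $\sigma$ this field may be
discontinuous, but we show that it has vanishing mean oscillation, which is enough.
\end{enumerate}

Section \ref{sec:main} contains the setting and the theorems. In Section
\ref{sec:proof} we state four propositions and deduce the theorems from them. The
propositions are proved in Section \ref{sec:tech}.

\section{Main results}\label{sec:main}

\subsection{Definitions and preliminaries}

Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded convex open set of diameter
$d_0$. We write $\cH=L^2(\Omega\times S)$, with inner product
$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Functions on $\Omega$ are
extended by zero.

\begin{definition}
Let $\Lambda\ge1$. A pair $(\sigma,k)$ of measurable functions, vanishing for
$x\notin\Omega$, is \emph{admissible} if $0\le\sigma\le\Lambda$, $0\le k\le\Lambda$
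and, almost everywhere,
\begin{equation}\label{sub}
\int_Sk(x,\theta',\theta)\,d\theta\le\sigma(x),\qquad
\int_Sk(x,\theta',\theta)\,d\theta'\le\sigma(x).
\end{equation}
\end{definition}

This is the usual condition for a medium that does not create particles. Purely
scattering media are allowed, and $\Lambda$ is arbitrary.

\begin{definition}
A bounded open set $W\subset\R^n\setminus\overline\Omega$ is a \emph{layer} if it
contains the boundary of a bounded convex open set $D\supset\overline\Omega$.
\end{definition}

For $F=F(x,\theta)$ or $F=F(x)$ with bounded support in $x$ we set
\[
T_\pm F(x,\theta)=\int_0^\infty F(x\pm t\theta,\theta)\,dt,\qquad X=T_++T_-,\qquad
E_\pm=e^{-T_\pm\sigma}.
\]
Thus $X$ is the X-ray transform, and $e^{-\Lambda d_0}\le E_\pm\le1$. A function
$\phi$ is \emph{constant along lines} if $\phi(x+t\theta,\theta)$ is independent of
$t$. We identify it with a function on the space of oriented lines
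$\cL=\{(x,\theta):\theta\in S,\ x\in\theta^\perp\}$, which carries the measure
$dx\,d\theta$.

Let $T$ be $T_-$ acting on $\cH$, let $K$ be the integral operator in \eqref{rte},
and put $V=K-\sigma$. The solution of \eqref{rte} with no radiation coming from
infinity is, by definition, the locally square integrable solution of
\begin{equation}\label{int}
u=T_-(f+Vu).
\end{equation}
The next lemma shows that it exists and is unique. Formula \eqref{dec} is a form of
the standard collision expansion, compare \cite{CS}.

\begin{lemma}\label{lem:direct}
For an admissible pair, $I-TV$ is invertible on $\cH$, and the norm of the inverse
is bounded in terms of $\Lambda$ and $d_0$. Put
\[
R=V(I-TV)^{-1},\qquad A=(I-TV)^{-1}T .
\]
If $\phi,\psi$ are bounded and constant along lines, then
\begin{equation}\label{dec}
\langle R\phi,\psi\rangle=I_0(\phi,\psi)+I_1(\phi,\psi)+I_2(\phi,\psi),
\end{equation}
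where
\begin{gather*}
I_0=\int_\cL(e^{-X\sigma}-1)\,\phi\overline\psi,\qquad
I_1=\langle KE_-\phi,E_+\psi\rangle,\\
I_2=\langle AKE_-\phi,K^*E_+\psi\rangle .
\end{gather*}
\end{lemma}

\begin{proof}
Define on $\cH$
\[
T_\sigma F(x,\theta)=\int_0^\infty e^{-\int_0^t\sigma(x-t'\theta)\,dt'}F(x-t\theta,\theta)\,dt .
\]
Integration along lines gives $T_\sigma=T-T\sigma T_\sigma=T-T_\sigma\sigma T$. Hence
\[
(I+T\sigma)^{-1}=I-T_\sigma\sigma,\qquad I-TV=(I+T\sigma)(I-T_\sigma K).
\]
It also gives, for $\phi$ constant along lines,
\begin{equation}\label{Tsigma}
T_\sigma(\sigma\phi)=(1-E_-)\phi,\qquad T_\sigma^*(\sigma\phi)=(1-E_+)\phi .
\end{equation}
By \eqref{Tsigma} with $\phi=1$ and Schur's test with weight $\sqrt\sigma$, the
operator $\sqrt\sigma\,T_\sigma\sqrt\sigma$ has norm at most $1-e^{-\Lambda d_0}$. By
\eqref{sub}, $K=\sqrt\sigma K_0\sqrt\sigma$ with $\|K_0\|\le1$. Therefore
$\sum_m(T_\sigma K)^m$ converges geometrically. This proves the first claim, and
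$A=(I-T_\sigma K)^{-1}T_\sigma$.

The function $u=(I-TV)^{-1}\phi$ equals $(I-T_\sigma K)^{-1}E_-\phi$, so that
\[
u=E_-\phi+T_\sigma Ku=E_-\phi+AKE_-\phi .
\]
The first equality and \eqref{Tsigma} give
$\langle Vu,\psi\rangle=-\langle\sigma E_-\phi,\psi\rangle+\langle Ku,E_+\psi\rangle$.
The integral of $\sigma E_-$ over a line is $1-e^{-X\sigma}$, so the first term is
$I_0$. By the second equality, the other term is $I_1+I_2$.
\end{proof}

\begin{definition}
Let $W_-$ and $W_+$ be layers. The \emph{source-to-flux map} is
\[
M:L^2(W_-)\to L^2(W_+),\qquad Mf=\Big(\int_Su(\cdot,\theta)\,d\theta\Big)\Big|_{W_+},
\]
where $u$ solves \eqref{int}.
\end{definition}

Given two admissible pairs $(\sigma_i,k_i)$, $i=1,2$, we denote differences by
$\delta$. Thus $\delta\sigma=\sigma_1-\sigma_2$, $\delta R=R_1-R_2$, and likewise
$\delta M$, $\delta I_j$ and so on. Since $Vu=RT_-f$, equation \eqref{int} yields
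\begin{equation}\label{id}
\int_{W_+}(\delta M f)\,\overline h\,dx=\langle\delta R\,T_-f,T_+h\rangle,
\qquad f\in L^2(W_-),\ h\in L^2(W_+).
\end{equation}
The resolvent identity gives
\begin{equation}\label{res}
\delta A=A_1\,\delta V\,A_2,\qquad
\|\delta R\|\le C\|\delta V\|\le C\big(\|\delta\sigma\|_{L^\infty}+\|\delta k\|_{L^\infty}\big).
\end{equation}

\subsection{Uniqueness and conditional stability}

We fix two layers $W_\pm$. Constants $C,c>0$ may change from line to line. They
depend only on the \emph{a priori data}, namely $n,\Omega,W_\pm,\Lambda$ and the
exponent $s$ below.

\begin{theorem}\label{thm:uniq}
Let $n\ge2$, and let $(\sigma_i,k_i)$, $i=1,2$, be admissible pairs with $M_1=M_2$.
\begin{enumerate}[(i)]
\item Then $\sigma_1=\sigma_2$ almost everywhere.
\item Suppose in addition that
\begin{equation}\label{form}
k_i(x,\theta',\theta)=a_i(x)\,p(x,\theta',\theta)+b_i(x)\,\theta'\cdot\theta,\qquad i=1,2,
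\end{equation}
where $a_i,b_i\in L^\infty(\Omega)$ are real, $p$ is bounded and measurable, and
$p(x,\cdot,\cdot)$ is continuous and positive on $S\times S$ for almost every $x$.
Then $a_1=a_2$ and $b_1=b_2$ almost everywhere.
\end{enumerate}
\end{theorem}

The case $b_i=0$ is that of a known phase function. The case $p=1$ is linearly
anisotropic scattering. There $\mu_s=|S|a$, the absorption is $\sigma-\mu_s$, and
$\gamma=b/(na)$ wherever $a>0$.

For the stability estimate we fix $s\in(0,\frac12]$ and set
\[
\tn f=\|f\|_{L^\infty}+\sup_{h\ne0}|h|^{-s}\|f(\cdot+h)-f\|_{L^2(\R^n)} .
\]
This norm is finite for piecewise Lipschitz functions with jumps across Lipschitz
interfaces.

\begin{theorem}\label{thm:stab}
Let $n\ge3$. Let $(\sigma_i,k_i)$ be admissible pairs with $k_i=a_i(x)p(x,\theta',\theta)$,
where $p$ is measurable and $\Lambda^{-1}\le p\le\Lambda$. Let $\cE,\varepsilon>0$ satisfy
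\[
\tn{\delta\sigma}+\tn{\delta a}\le\cE,\qquad \|\delta M\|_{L^2(W_-)\to L^2(W_+)}\le\varepsilon .
\]
Then, with $\alpha>0$ depending only on $n$ and $s$,
\begin{equation}\label{log}
\|\delta\sigma\|_{L^2}+\|\delta a\|_{L^2}\le
C\,\cE\,\Big[\log\Big(2+\frac\cE\varepsilon\Big)\Big]^{-\alpha}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:lip}
In the setting of Theorem \ref{thm:stab}, suppose that $\delta\sigma$ and $\delta a$
belong to a space of functions on which $\tn f\le N\|f\|_{L^2}$. Then
\[
\|\delta\sigma\|_{L^\infty}+\|\delta a\|_{L^\infty}\le\exp\big(CN^{1/\alpha}\big)\,
\|\delta M\|_{L^2(W_-)\to L^2(W_+)} .
\]
\end{corollary}

The piecewise polynomials of a given degree on a given finite Lipschitz partition
of $\Omega$ form such a space, since it is finite dimensional.

\begin{remark}
The layers cannot be replaced by arbitrary open sets. If $k=0$ and $\sigma$ is
supported in a ball which meets no segment from $W_-$ to $W_+$, then $M$ is the
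same as for the vacuum.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

\subsection{Auxiliary results}

\subsubsection{Virtual sources and detectors}

For $y\in\Omega$, let $d_y(x,\theta)$ be the distance from $y$ to the line
$x+\R\theta$. For $0<\rho\le1$ put
\[
g_{y,\rho}=\exp(-d_y^2/\rho^2).
\]
This function is constant along lines. It describes radiation which converges to
$B_\rho(y)$ from all directions. Let $\Gamma_\rho$ denote convolution in
$x\in\theta^\perp$ with the Gaussian $(\pi\rho^2)^{-(n-1)/2}e^{-|x|^2/\rho^2}$ of unit
mass. By Fubini's theorem,
\begin{equation}\label{super}
\int_\Omega f(y)\,g_{y,\rho}\,dy=(\pi\rho^2)^{\frac{n-1}2}\,\Gamma_\rho Xf .
\end{equation}

\begin{proposition}[Propagation of smallness]\label{prop:small}
There is $\beta\in(0,1)$, depending only on the a priori data, such that for any two
admissible pairs, all $y,z\in\Omega$ and $0<\rho\le1$,
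\[
|\langle\delta R\,g_{y,\rho},g_{z,\rho}\rangle|\le
Ce^{C/\rho^2}\,\|\delta M\|^\beta\,\|\delta R\|^{1-\beta}.
\]
\end{proposition}

\begin{proposition}[Coincident poles]\label{prop:pole}
Let $g=g_{y,\rho}$ with $y\in\Omega$ and $0<\rho\le1$. Then
\begin{equation}\label{q}
\int_Sg(x,\theta)\,d\theta\le Cq(x),\qquad q(x):=(1+|x-y|/\rho)^{1-n}.
\end{equation}
For two admissible pairs, with $\cE_0=\|\delta\sigma\|_{L^\infty}+\|\delta k\|_{L^\infty}$,
\begin{align}
|\delta I_1(g,g)|+|\delta I_2(g,g)|&\le C\cE_0\,\rho^{n-1/2}&&\text{if }n\ge2,\label{p1}\\
|\delta I_2(g,g)|&\le C\cE_0\,\rho^{n+1/4}&&\text{if }n\ge3.\label{p2}
\end{align}
\end{proposition}

\subsubsection{Oscillating sources}

For $\nu\in S$ let $S_\nu=S\cap\nu^\perp$, with its surface measure (the counting
measure if $n=2$). The Funk transform $\cF v(\nu)=\int_{S_\nu}v$ is bounded on
$L^r(S)$ for $1\le r\le\infty$. In particular, it is well defined for functions given
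almost everywhere. For a bounded kernel $k$ which is continuous in $(\theta',\theta)$
we set
\[
Q_k(x,\nu)=\int_{S_\nu}\int_{S_\nu}k(x,\theta',\theta)E_-(x,\theta')E_+(x,\theta)\,d\theta'\,d\theta .
\]

\begin{proposition}[High frequency limit]\label{prop:high}
Let $(\sigma,k)$ be admissible, with $k(x,\cdot,\cdot)$ continuous for almost every $x$.
Let $\varphi,\tilde\varphi\in C_c^\infty(\Omega)$ be real, and put
$f=e^{i\lambda\nu\cdot x}\varphi$, $h=e^{i\lambda\nu\cdot x}\tilde\varphi$. Then, as
$\lambda\to+\infty$,
\[
\lambda^2(I_1+I_2)(Xf,Xh)\longrightarrow4\pi^2\int_\Omega\varphi\,\tilde\varphi\,Q_k(x,\nu)\,dx
\]
in $L^1(S)$ with respect to $\nu$.
\end{proposition}

\begin{proposition}[The first moment]\label{prop:moment}
Let $0\le\sigma\in L^\infty(\Omega)$, and let
\[
m(x,\nu)=\int_{S_\nu}\theta\,E_+(x,\theta)\,d\theta\in\R^n .
\]
For almost every $x\in\Omega$ the following hold.
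\begin{enumerate}[(i)]
\item $\operatorname{ess\,inf}_{\nu\in S}|m(x,\nu)|=0$.
\item If $\sigma(x)>0$, then $m(x,\cdot)$ is not zero almost everywhere.
\end{enumerate}
\end{proposition}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Put $G=e^{-X\sigma_1}-e^{-X\sigma_2}$. By the mean value theorem,
\begin{equation}\label{mono}
|G|\le|X\delta\sigma|,\qquad -G\,X\delta\sigma\ge e^{-\Lambda d_0}|X\delta\sigma|^2 .
\end{equation}
We have $\delta I_0(g,g)=\int_\cL Gg^2$ and $g_{y,\rho}^2=g_{y,\rho/\sqrt2}$. So
\eqref{super} gives
\begin{equation}\label{ball}
\int_\Omega\delta\sigma(y)\,\delta I_0(g_{y,\rho},g_{y,\rho})\,dy
=\Big(\frac{\pi\rho^2}2\Big)^{\frac{n-1}2}\int_\cL G\;\Gamma_{\rho/\sqrt2}X\delta\sigma .
\end{equation}
Both \eqref{mono} and \eqref{ball} hold for any two admissible pairs.

(i) Since $\delta M=0$, Proposition \ref{prop:small} gives
\begin{equation}\label{zero}
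\langle\delta R\,g_{y,\rho},g_{z,\rho}\rangle=0,\qquad y,z\in\Omega,\quad0<\rho\le1 .
\end{equation}
By \eqref{dec} and \eqref{p1}, the left side of \eqref{ball} is $O(\rho^{n-1/2})$.
We divide by $\rho^{n-1}$ and let $\rho\to0$, obtaining
$\int_\cL G\,X\delta\sigma=0$. By \eqref{mono}, $X\delta\sigma=0$. The Fourier slice
theorem gives
\begin{equation}\label{slice}
\|Xf\|_{L^2(\cL)}^2=c_n\int_{\R^n}|\hat f(\xi)|^2\,|\xi|^{-1}d\xi ,
\qquad f\in L^2(\Omega),
\end{equation}
and therefore $\delta\sigma=0$.

(ii) Let $f,h\in C_c^\infty(\Omega)$. We multiply \eqref{zero} by
$(\pi\rho^2)^{1-n}f(y)\overline{h(z)}$, integrate in $y$ and $z$, and let $\rho\to0$.
By \eqref{super},
\[
\langle\delta R\,Xf,Xh\rangle=0 .
\]
By (i), the two media have the same $\sigma$, $E_\pm$ and $I_0$. Hence
$(\delta I_1+\delta I_2)(Xf,Xh)=0$. We apply Proposition \ref{prop:high} with an
arbitrary $\varphi$ and with $\tilde\varphi=1$ on the support of $\varphi$. This gives
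\begin{equation}\label{Q}
Q_{k_1}=Q_{k_2}\qquad\text{almost everywhere in }\Omega\times S .
\end{equation}
Since $E_-(x,\theta)=E_+(x,-\theta)$, we have
$\int_{S_\nu}\theta'E_-(x,\theta')\,d\theta'=-m(x,\nu)$. For kernels of the form
\eqref{form}, equation \eqref{Q} therefore reads
\begin{equation}\label{ab}
\delta a(x)\,Q_p(x,\nu)=\delta b(x)\,|m(x,\nu)|^2 .
\end{equation}
For almost every $x$, the function $Q_p(x,\cdot)$ has a positive lower bound. So
Proposition \ref{prop:moment}(i) forces $\delta a(x)=0$. Where $\sigma>0$,
Proposition \ref{prop:moment}(ii) and \eqref{ab} then give $\delta b=0$. Where
$\sigma=0$, both kernels vanish by \eqref{sub}, and again $\delta b=0$.
\end{proof}

\begin{remark}
Let $n=2$ and let $k_i=\kappa_i(x,\theta'\cdot\theta)$, with $\kappa_i$ continuous in the
second variable. Then \eqref{Q} still holds. On $S_\nu\times S_\nu$ we have
$\theta'\cdot\theta=\pm1$, so $k_i$ agrees there with a kernel of the form
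\eqref{form} with $p=1$. The last step of the proof shows that
$\kappa_1(x,\pm1)=\kappa_2(x,\pm1)$. For the planar Henyey--Greenstein kernel these two
values are $\frac{\mu_s}{2\pi}\big(\frac{1+\gamma}{1-\gamma}\big)^{\pm1}$. Thus $M$
determines $\mu_s$ in that model too, and it determines $\gamma$ where $\mu_s>0$.
\end{remark}

\subsection{Logarithmic and Lipschitz stability}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Put $\ell=\log(2+\cE/\varepsilon)$. The left side of \eqref{log} is at most $C\cE$,
so we may assume that $\ell$ exceeds a large constant. Then
$\varepsilon\le2\cE e^{-\ell}$. Throughout the proof
\[
\ell^{-1/4}\le\rho\le1,\qquad y\in\Omega,\qquad g=g_{y,\rho}.
\]
By Proposition \ref{prop:small} and \eqref{res},
\begin{equation}\label{data}
|\langle\delta R\,g,g\rangle|\le C\cE\exp(C\ell^{1/2}-\beta\ell)\le C\cE\rho^{n+1}.
\end{equation}

\emph{Step 1: the attenuation.} By \eqref{dec}, \eqref{p1} and \eqref{data}, we have
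$|\delta I_0(g,g)|\le C\cE\rho^{n-1/2}$. Hence \eqref{ball} gives
\[
\Big|\int_\cL G\;\Gamma_{\rho/\sqrt2}X\delta\sigma\Big|\le C\cE^2\rho^{1/2}.
\]
For $h\in\theta^\perp$, the Cauchy--Schwarz inequality on each line gives
\[
\|X\delta\sigma(\cdot+h,\theta)-X\delta\sigma(\cdot,\theta)\|_{L^2(\theta^\perp)}
\le d_0^{1/2}\,\cE|h|^s .
\]
Thus $\|\Gamma_{\rho/\sqrt2}X\delta\sigma-X\delta\sigma\|_{L^2(\cL)}\le C\cE\rho^s$. Also
$\|G\|_{L^2(\cL)}\le C\cE$. From \eqref{mono} and $s\le\frac12$ we conclude that
\[
\|X\delta\sigma\|_{L^2(\cL)}^2\le C\cE^2\rho^s .
\]
Taking $\rho=\ell^{-1/4}$ and using \eqref{slice}, we get
$\|\delta\sigma\|_{H^{-1/2}(\R^n)}\le C\cE\ell^{-s/8}$. On the other hand,
$\|\delta\sigma\|_{H^{s/2}(\R^n)}\le C\tn{\delta\sigma}$. Interpolation yields
\begin{equation}\label{sig}
\|\delta\sigma\|_{L^2}\le C\cE\,\ell^{-\alpha_1},\qquad\alpha_1=\frac{s^2}{8(1+s)} .
\end{equation}

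\emph{Step 2: the scattering coefficient.} For the $i$-th medium,
$I_1(g,g)=\int_\Omega a_iw_i\,dx$, where
\[
w_i(x)=\int_S\int_Sp(x,\theta',\theta)\,(E_{-,i}\,g)(x,\theta')\,(E_{+,i}\,g)(x,\theta)\,d\theta'\,d\theta .
\]
For $|x-y|\le\rho$ we have $g\ge e^{-1}$. By convexity,
$|\Omega\cap B_\rho(y)|\ge c\rho^n$. Together with \eqref{q}, this gives
\begin{equation}\label{w}
0\le w_1\le Cq^2,\qquad\int_\Omega w_1\,dx\ge c\rho^n .
\end{equation}
Since $g\le1$, and since $|G|$ and $|\delta E_\pm|$ are at most $X|\delta\sigma|$,
\[
|\delta I_0(g,g)|+\int_\Omega a_2\,|w_1-w_2|\,dx\le C\|\delta\sigma\|_{L^1}\le C\cE\ell^{-\alpha_1}.
\]
We insert this bound, \eqref{p2} and \eqref{data} in \eqref{dec}, and find
\[
\Big|\int_\Omega\delta a\,w_1\,dx\Big|\le C\cE\big(\rho^{n+1/4}+\ell^{-\alpha_1}\big).
\]
Write $\delta a(x)=\delta a(y)+(\delta a(x)-\delta a(y))$ in the integral. By \eqref{w},
\begin{align*}
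|\delta a(y)|\le{}&C\int_{\R^n}|\delta a(y+\rho h)-\delta a(y)|\,(1+|h|)^{2-2n}\,dh\\
&+C\cE\big(\rho^{1/4}+\rho^{-n}\ell^{-\alpha_1}\big).
\end{align*}
As $n\ge3$, the function $|h|^s(1+|h|)^{2-2n}$ is integrable. Minkowski's inequality
gives
\[
\|\delta a\|_{L^2}\le C\cE\big(\rho^s+\rho^{1/4}+\rho^{-n}\ell^{-\alpha_1}\big).
\]
The choice $\rho=\ell^{-\alpha_1/(n+1)}$ is in the allowed range. With \eqref{sig}, it
proves \eqref{log} for $\alpha=\min\{s,\frac14\}\,\alpha_1/(n+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lip}]
Take $\cE=\tn{\delta\sigma}+\tn{\delta a}$, which we may suppose positive, and any
$\varepsilon>\|\delta M\|$. By \eqref{log},
$\cE\le CN\cE[\log(2+\cE/\varepsilon)]^{-\alpha}$. Hence
$\cE\le\varepsilon\exp((CN)^{1/\alpha})$, and we let $\varepsilon$ decrease to $\|\delta M\|$.
\end{proof}

\section{Proof of technical propositions}\label{sec:tech}

\subsection{Propagation of smallness}

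We use the two-constants theorem in the following form. Let $U\subset\mathbb C$ be a
bounded convex open set, $I\subset U$ a nondegenerate closed segment, and
$U'\subset U$ a compact set. There is $\omega\in(0,1)$ such that every holomorphic
function $j$ with $|j|\le1$ on $U$ satisfies $\sup_{U'}|j|\le(\sup_I|j|)^\omega$.

\begin{lemma}\label{lem:layer}
Let $W$ be a layer. There are $C>0$ and $\beta_0\in(0,1)$, depending only on $\Omega$
and $W$, with the following property. Let $F\in\cH$ and $\eta\ge0$, and suppose that,
for one choice of sign,
\[
|\langle F,T_\pm f\rangle|\le\eta\,\|f\|_{L^2(W)}\qquad\text{for all }f\in L^2(W).
\]
Then for all $y\in\Omega$ and $0<\rho\le1$,
\[
|\langle F,g_{y,\rho}\rangle|\le Ce^{C/\rho^2}\,\eta^{\beta_0}\|F\|^{1-\beta_0}.
\]
\end{lemma}

\begin{proof}
The change $\theta\mapsto-\theta$ exchanges $T_+f$ and $T_-f$ and preserves $g_{y,\rho}$.
So we consider $T_+$ only. The claim is trivial if $\eta\ge\|F\|$. By homogeneity we
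may assume that $\|F\|=1$ and $\eta\le1$.

\emph{Step 1: a family of convex surfaces.} Let $D$ be as in the definition of a
layer. The signed distance $\Phi_D$ from $\partial D$, negative in $D$, is convex and
Lipschitz. Choose $c_0>0$ such that $\{|\Phi_D|\le2c_0\}\subset W$ and
$\Phi_D\le-2c_0$ on $\overline\Omega$. Let $\Phi$ be the convolution of $\Phi_D$ with a
Gaussian so narrow that $|\Phi-\Phi_D|\le c_0$. Then $\Phi$ is convex and real
analytic, it tends to $+\infty$ at infinity, and
\[
\Phi\le-c_0\ \text{ on }\overline\Omega,\qquad L:=\{0\le\Phi\le c_0\}\subset W .
\]
Let $r_0$ be twice the diameter of $\{\Phi\le c_0\}$. For $y\in\overline\Omega$ and
$r\in[r_0,2r_0]$ put
\[
P(x)=|x-y|^2-r^2,\qquad\Phi_t=(1-t)\Phi+tP,\qquad0\le t\le1 .
\]
We have $P\ge-4r_0^2$ everywhere, and $P\le-\frac34r_0^2$ on $\{\Phi\le c_0\}$.

Each $\Phi_t$ is convex, negative on $\overline\Omega$, and positive outside a fixed ball.
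Hence for $(z,\theta)\in\overline\Omega\times S$ the equation $\Phi_t(z+\tau\theta)=0$ has
exactly one positive root $\tau=\tau(t)$, and the derivative in $\tau$ is positive
there. Set
\[
\psi(t,z,\theta)=\frac1{\theta\cdot\nabla\Phi_t(z+\tau(t)\theta)},\qquad
j(t)=\int_{\Omega\times S}F(z,\theta)\,\psi(t,z,\theta)\,dz\,d\theta .
\]
By the analytic implicit function theorem, $\psi$ is real analytic in $(t,z,\theta,y,r)$
near the compact set $[0,1]\times\overline\Omega\times S\times\overline\Omega\times[r_0,2r_0]$.
So there is a convex complex neighbourhood $U$ of $[0,1]$, independent of the other
variables, to which $\psi$ extends holomorphically in $t$ with a uniform bound.
Consequently $j$ is holomorphic on $U$, and $|j|\le C$ there.

\emph{Step 2: $j$ is small near $0$.} Let $t_0=c_0/(c_0+4r_0^2)$ and $0<t<t_0$. At a zero
$x$ of $\Phi_t$ we have
\[
\Phi(x)=-\frac{tP(x)}{1-t}\le\frac{4r_0^2\,t}{1-t}<c_0 .
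\]
Then $P(x)<0$, and so $\Phi(x)>0$. Thus the zero set of $\Phi_t$ lies in $L$. On $L$ we
have $\Phi-P\ge\frac34r_0^2$, and this zero set is the level set $\Phi/(\Phi-P)=t$.

Given a bounded Borel function $\chi$ vanishing outside $(0,t_0)$, define
\[
f=\frac1{\Phi-P}\,\chi\Big(\frac\Phi{\Phi-P}\Big)\ \text{ on }L,\qquad f=0\ \text{ elsewhere}.
\]
Then $\|f\|_{L^2(W)}\le C\sup|\chi|$. Differentiating $\Phi_t(z+\tau(t)\theta)=0$, we get
$\tau'(t)=(\Phi-P)(z+\tau(t)\theta)\,\psi(t,z,\theta)>0$ on $(0,t_0)$. The change of variable
$\tau=\tau(t)$ gives
\[
T_+f(z,\theta)=\int_0^{t_0}\chi(t)\,\psi(t,z,\theta)\,dt .
\]
Since $\chi$ is arbitrary, the hypothesis implies $\|j\|_{L^1(0,t_0)}\le C\eta$. Since
$|j'|\le C$ on $[0,t_0]$, it follows that $|j|\le C\eta^{1/2}$ on $[0,t_0]$. By the
two-constants theorem,
\begin{equation}\label{j1}
|j(1)|\le C\eta^{\beta_1}
\end{equation}
for some $\beta_1\in(0,1)$, uniformly in $y$ and $r$.

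\emph{Step 3: expansion at infinity.} At the point where the ray from $z$ in the
direction $\theta$ leaves $B_r(y)$, we have $\theta\cdot\nabla P=2(r^2-d_y(z,\theta)^2)^{1/2}$.
Therefore
\[
2r\,j(1)=J(r^{-2}),\qquad J(\zeta):=\int_{\Omega\times S}F\,(1-\zeta d_y^2)^{-1/2}\,dz\,d\theta .
\]
As $d_y\le r_0/2$ on $\Omega\times S$, the function $J$ is holomorphic and bounded by $C$
for $|\zeta|<2r_0^{-2}$. By \eqref{j1}, $|J|\le C\eta^{\beta_1}$ on
$[\frac14r_0^{-2},r_0^{-2}]$. A second use of the two-constants theorem gives
$|J|\le C\eta^{\beta_0}$ for $|\zeta|\le r_0^{-2}$.

The $l$-th Taylor coefficient of $J$ at $0$ is
$4^{-l}\binom{2l}l\langle F,d_y^{2l}\rangle$, and $4^{-l}\binom{2l}l\ge2^{-l}$. By
Cauchy's estimates,
\[
|\langle F,d_y^{2l}\rangle|\le C\,(2r_0^2)^l\,\eta^{\beta_0},\qquad l=0,1,2,\dots
\]
Summing the exponential series for $g_{y,\rho}$, we obtain
$|\langle F,g_{y,\rho}\rangle|\le Ce^{2r_0^2/\rho^2}\eta^{\beta_0}$.
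\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $\beta_\pm$ be the exponents given by Lemma \ref{lem:layer} for $W_\pm$. Let
$f\in L^2(W_-)$ have norm one, and put $F=\delta R\,T_-f$. Then $\|F\|\le C\|\delta R\|$.
By \eqref{id}, the lemma applies on $W_+$ with $\eta=\|\delta M\|$. It gives
\[
|\langle\delta R\,T_-f,g_{z,\rho}\rangle|\le
Ce^{C/\rho^2}\|\delta M\|^{\beta_+}\|\delta R\|^{1-\beta_+}=:\eta' .
\]
This is the hypothesis of the lemma on $W_-$ for $F'=(\delta R)^*g_{z,\rho}$, with
constant $\eta'$. Since $\|F'\|\le C\|\delta R\|$, the claim follows with
$\beta=\beta_+\beta_-$.
\end{proof}

\subsection{Asymptotic estimates}

\begin{proof}[Proof of Proposition \ref{prop:pole}]
We have $d_y(x,\theta)=|x-y|\sin\vartheta$, where $\vartheta$ is the angle between $\theta$
and $x-y$. Integration in polar coordinates on $S$ gives \eqref{q}. It follows that,
pointwise in $\Omega\times S$,
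\begin{gather*}
|K_iE_{-,i}\,g|+|K_i^*E_{+,i}\,g|\le Cq,\\
|\delta(KE_-g)|+|\delta(K^*E_+g)|\le C\cE_0\,q .
\end{gather*}
Likewise, the difference of the two kernels $k_i(x,\theta',\theta)E_{-,i}(x,\theta')E_{+,i}(x,\theta)$
is bounded by $C\cE_0$, so that
\[
|\delta I_1(g,g)|\le C\cE_0\|q\|^2 .
\]
If $|v|\le q$, then $\|A_iv\|\le C\|Tv\|\le C\|Tq\|$. Using \eqref{res} for the term
containing $\delta A$, we get
\[
|\delta I_2(g,g)|\le C\cE_0\,\|Tq\|\,\|q\| .
\]
Now $\|q\|^2\le C\rho^n$ for $n\ge3$, and $\|q\|^2\le C\rho^2(1+|\log\rho|)$ for $n=2$.
Since $T$ is bounded, this proves \eqref{p1}.

Let $n\ge3$. Integration along a whole line gives $Tq\le C\rho(1+d_y/\rho)^{2-n}$. Since
$2n-4\ge n-1$,
\[
\|Tq\|^2\le C\rho^2\int_{\{x'\in\R^{n-1}:\,|x'|\le d_0\}}(1+|x'|/\rho)^{4-2n}dx'
\le C\rho^{n+1}(1+|\log\rho|).
\]
Thus $\|Tq\|\le C\rho^{n/2+1/4}$, which proves \eqref{p2}.
\end{proof}

In the remaining proofs we use the elementary bound
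\begin{equation}\label{belt}
\int_S\frac{d\theta}{1+(\theta\cdot\xi)^2}\le\frac C{1+|\xi|},\qquad\xi\in\R^n .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Here constants may also depend on $\varphi$ and $\tilde\varphi$. We have
\[
Xf(x,\theta)=e^{i\lambda\nu\cdot x}\,\Psi(x,\theta,\lambda\nu\cdot\theta),\qquad
\Psi(x,\theta,\tau)=\int_\R e^{i\tau t}\varphi(x+t\theta)\,dt .
\]
Moreover, $|\Psi|\le C(1+\tau^2)^{-1}$ and $\int_\R\Psi\,d\tau=2\pi\varphi(x)$. For $x\in\Omega$
define
\[
\cF_\lambda^xv(\nu)=\lambda\int_Sv(\theta)\,\Psi(x,\theta,\lambda\nu\cdot\theta)\,d\theta .
\]
By \eqref{belt} and Schur's test, these operators are uniformly bounded on $L^2(S)$
and on $L^\infty(S)$.

Let $v$ be continuous. The region $|\nu\cdot\theta|\ge\frac12$ contributes
$O(\lambda^{-1})$ to $\cF_\lambda^xv$. In the rest of $S$ we substitute
$\theta=(1-\tau^2/\lambda^2)^{1/2}\omega+(\tau/\lambda)\nu$, with $\omega\in S_\nu$. Dominated
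convergence shows that $\cF_\lambda^xv(\nu)\to2\pi\varphi(x)\cF v(\nu)$ for each $\nu$. By
the uniform bounds and density,
\begin{equation}\label{strong}
\cF_\lambda^xv\to2\pi\varphi(x)\,\cF v\quad\text{in }L^2(S),\qquad\text{for all }v\in L^2(S).
\end{equation}
The same holds for the objects $\tilde\Psi$, $\tilde\cF_\lambda^x$ built from $\tilde\varphi$.

\emph{Single scattering.} We have $\lambda^2I_1(Xf,Xh)=\int_\Omega B_\lambda(x,\nu)\,dx$, where
\begin{align*}
B_\lambda(x,\nu)=\lambda^2\int_S\int_S&k(x,\theta',\theta)E_-(x,\theta')E_+(x,\theta)\\
&\times\Psi(x,\theta',\lambda\nu\cdot\theta')\,
\overline{\tilde\Psi(x,\theta,\lambda\nu\cdot\theta)}\,d\theta'\,d\theta .
\end{align*}
Fix $x$. Both $B_\lambda$ and $Q_k$ are linear in $k(x,\cdot,\cdot)$ and bounded by
$C\sup|k(x,\cdot,\cdot)|$. If $k(x,\theta',\theta)=v(\theta')w(\theta)$ with $v,w$ real and
continuous, then
$B_\lambda=\cF_\lambda^x(vE_-)\,\overline{\tilde\cF_\lambda^x(wE_+)}$. By \eqref{strong}, this
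tends to $4\pi^2\varphi\tilde\varphi\,Q_k(x,\cdot)$ in $L^1(S)$. By the Stone--Weierstrass
theorem, the same limit holds for every continuous $k(x,\cdot,\cdot)$. We then
integrate in $x$, using dominated convergence.

\emph{Multiple scattering.} Write $\lambda KE_-Xf=e^{i\lambda\nu\cdot x}v_\lambda$, where
\[
v_\lambda(x,\theta,\nu)=\cF_\lambda^x\big(k(x,\cdot,\theta)E_-(x,\cdot)\big)(\nu).
\]
The functions $v_\lambda$ are uniformly bounded. By \eqref{strong} and dominated
convergence, they converge in $L^2(\Omega\times S\times S)$ to a bounded function
$v_\infty$. The functions $\lambda K^*E_+Xh$ are uniformly bounded as well. Hence
\[
\int_S|\lambda^2I_2(Xf,Xh)|^2\,d\nu\le
C\int_S\big\|T\big(e^{i\lambda\nu\cdot x}v_\infty(\cdot,\cdot,\nu)\big)\big\|^2d\nu+o(1).
\]
The function inside the last norm has modulus
\[
\Big|\int_0^{d_0}e^{-i\lambda t\,\nu\cdot\theta}\,v_\infty(x-t\theta,\theta,\nu)\,dt\Big| .
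\]
It is uniformly bounded. Since $\nu\cdot\theta\ne0$ almost everywhere, it tends to zero
for almost every $(x,\theta,\nu)$, by the Riemann--Lebesgue lemma. Thus
$\lambda^2I_2(Xf,Xh)\to0$ in $L^2(S)$, and so in $L^1(S)$.
\end{proof}

\subsection{The first angular moment of the attenuation factor}

We recall two known facts.
\begin{enumerate}[(a)]
\item The kernel of $\cF$ in $L^2(S)$ consists of the odd functions, and $\cF$ maps
$H^t(S)$ boundedly into $H^{t+(n-2)/2}(S)$ for $t\ge0$. Indeed, $\cF$ acts on the
spherical harmonics of degree $l$ as a scalar of size $O((1+l)^{-(n-2)/2})$, which
vanishes exactly when $l$ is odd. See \cite{St}; the case $n=2$ is immediate.
\item $H^{(n-1)/2}(S)\subset VMO(S)$, see \cite{BN}. That is, for a function in this
Sobolev space, the mean oscillation over balls of radius $r$ tends to zero with $r$,
uniformly in the centre.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
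(i) We first show that $T_+\sigma(x,\cdot)\in H^{1/2}(S)$ for almost every $x\in\Omega$.
The computation is of the kind used for velocity averages \cite{GLPS}. Let
$\chi\in C_c^\infty(\R)$ equal $1$ on $[0,d_0]$. For $x\in\Omega$, the function $T_+\sigma$
coincides with
\[
v(x,\theta)=\int_0^\infty\chi(t)\,\sigma(x+t\theta)\,dt .
\]
The Fourier transform of $v$ in $x$ is $\hat\sigma(\xi)\,\kappa_\xi(\theta)$, where
\[
\kappa_\xi(\theta)=\kappa(\theta\cdot\xi),\qquad\kappa(\tau)=\int_0^\infty\chi(t)e^{it\tau}dt .
\]
Integration by parts gives $|\kappa(\tau)|\le C(1+|\tau|)^{-1}$ and
$|\kappa'(\tau)|\le C(1+|\tau|)^{-2}$. By \eqref{belt},
\[
\|\kappa_\xi\|_{L^2(S)}^2\le C(1+|\xi|)^{-1},\qquad\|\kappa_\xi\|_{H^1(S)}^2\le C(1+|\xi|).
\]
By interpolation, $\|\kappa_\xi\|_{H^{1/2}(S)}\le C$. Plancherel's theorem then gives
$v\in L^2(\R^n;H^{1/2}(S))$, which proves the claim.

Fix $x\in\Omega$ with $T_+\sigma(x,\cdot)\in H^{1/2}(S)$. Composition with Lipschitz functions
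and multiplication by smooth functions preserve $H^{1/2}(S)$. So the components of
$\theta E_+(x,\theta)$ belong to this space. By (a) and (b), $m=m(x,\cdot)$ belongs to
$VMO(S)$. It is also bounded.

Next, consider
\[
H(\nu)=\int_{\{\theta\cdot\nu>0\}}E_+(x,\theta)\,d\theta .
\]
If the integrand is replaced by a continuous function $e$, differentiation of the
hemisphere gives the tangential gradient $\int_{S_\nu}\theta\,e(\theta)\,d\theta$. We
approximate $E_+(x,\cdot)$ in $L^2(S)$ by continuous functions and obtain $\nabla_SH=m$
in the sense of distributions. In particular, $H$ is Lipschitz.

Take smooth local coordinates $w\in\R^{n-1}$ centred at a maximum point of $H$. For
small $r$ put
\[
H_r(w)=\frac{H(rw)-H(0)}r,\qquad|w|\le1 .
\]
These functions are uniformly Lipschitz and nonpositive, and they vanish at $0$. Let
$e_r$ be the mean of $\nabla H_r$ over the unit ball. The coordinate gradient of $H$ is
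a smooth matrix times $m$. Since $m$ is bounded and in $VMO$, we have
$\|\nabla H_r-e_r\|_{L^1}\to0$ as $r\to0$.

Along a sequence $r\to0$, the vectors $e_r$ tend to some $e_0$, and $H_r$ converges
uniformly. The limit vanishes at $0$ and has gradient $e_0$, so it equals $e_0\cdot w$.
It is nonpositive, and hence $e_0=0$. Thus $\|\nabla H_r\|_{L^1}\to0$ along this sequence.
In other words, the means of $|m|$ over a sequence of shrinking balls tend to zero.
This proves (i).

(ii) Let $Z$ be the measurable set of $x\in\Omega$ for which $m(x,\cdot)=0$ almost
everywhere. For $x\in Z$, fact (a) shows that $\theta E_+(x,\theta)$ is odd in $\theta$. So
$E_+(x,\cdot)$ is even, which means that
\[
T_+\sigma-T_-\sigma=0\qquad\text{almost everywhere in }Z\times S .
\]
On almost every line $(x,\theta)\in\cL$, the function
$t\mapsto(T_+\sigma-T_-\sigma)(x+t\theta,\theta)$ is Lipschitz, has derivative
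$-2\sigma(x+t\theta)$, and vanishes for almost every $t$ such that $x+t\theta\in Z$. The
derivative of a Lipschitz function is zero almost everywhere on its zero set. By
Fubini's theorem, $\sigma=0$ almost everywhere in $Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} G. Alessandrini, Singular solutions of elliptic equations and the
determination of conductivity by boundary measurements, \emph{J. Differential
Equations} 84 (1990), 252--272.

\bibitem{AdHGS} G. Alessandrini, M. V. de Hoop, R. Gaburro and E. Sincich, Lipschitz
stability for a piecewise linear Schr\"odinger potential from local Cauchy data,
\emph{Asymptot. Anal.} 108 (2018), 115--149.

\bibitem{AV} G. Alessandrini and S. Vessella, Lipschitz stability for the inverse
conductivity problem, \emph{Adv. in Appl. Math.} 35 (2005), 207--241.

\bibitem{AL} S. R. Arridge and W. R. B. Lionheart, Nonuniqueness in diffusion-based
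optical tomography, \emph{Opt. Lett.} 23 (1998), 882--884.

\bibitem{B1} G. Bal, Inverse transport theory and applications, \emph{Inverse
Problems} 25 (2009), 053001.

\bibitem{B2} G. Bal, Instability estimates for kinetic inverse problems,
arXiv:2612.36137.

\bibitem{BJ1} G. Bal and A. Jollivet, Stability estimates in stationary inverse
transport, \emph{Inverse Probl. Imaging} 2 (2008), 427--454.

\bibitem{BJ2} G. Bal and A. Jollivet, Time-dependent angularly averaged inverse
transport, \emph{Inverse Problems} 25 (2009), 075010.

\bibitem{BLM} G. Bal, I. Langmore and F. Monard, Inverse transport with isotropic
sources and angularly averaged measurements, \emph{Inverse Probl. Imaging} 2 (2008),
23--42.

\bibitem{BM} G. Bal and F. Monard, Inverse transport with isotropic time-harmonic
sources, \emph{SIAM J. Math. Anal.} 44 (2012), 134--161.

\bibitem{BN} H. Brezis and L. Nirenberg, Degree theory and BMO. Part I: compact
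manifolds without boundaries, \emph{Selecta Math. (N.S.)} 1 (1995), 197--263.

\bibitem{CS} M. Choulli and P. Stefanov, An inverse boundary value problem for the
stationary transport equation, \emph{Osaka J. Math.} 36 (1999), 87--104.

\bibitem{DFRV} E. Dematt\`e, A. Felisi, A. R\"uland and J. J. L. Vel\'azquez,
Instability estimates for the recovery of absorption in the diffusive regime of
radiative transfer, arXiv:2605.20899.

\bibitem{GSU} T. Ghosh, M. Salo and G. Uhlmann, The Calder\'on problem for the
fractional Schr\"odinger equation, \emph{Anal. PDE} 13 (2020), 455--475.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the
moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988),
110--125.

\bibitem{IM} J. Ilmavirta and K. M\"onkk\"onen, Unique continuation of the normal
operator of the X-ray transform and applications in geophysics, \emph{Inverse
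Problems} 36 (2020), 045014.

\bibitem{I} V. Isakov, On uniqueness of recovery of a discontinuous conductivity
coefficient, \emph{Comm. Pure Appl. Math.} 41 (1988), 865--877.

\bibitem{L} I. Langmore, The stationary transport problem with angularly averaged
measurements, \emph{Inverse Problems} 24 (2008), 015024.

\bibitem{SU} P. Stefanov and G. Uhlmann, Optical tomography in two dimensions,
\emph{Methods Appl. Anal.} 10 (2003), 1--9.

\bibitem{St} R. S. Strichartz, $L^p$ estimates for Radon transforms in Euclidean and
non-Euclidean spaces, \emph{Duke Math. J.} 48 (1981), 699--727.

\bibitem{ZZ} H. Zhao and Y. Zhong, Instability of an inverse problem for the
stationary radiative transport near the diffusion limit, \emph{SIAM J. Math. Anal.}
51 (2019), 3750--3768.

\end{thebibliography}
\end{document}
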